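\documentclass[aps,pra,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Doppler-Free Spectroscopy of an Expanding Bose-Einstein Condensate\\ with a Single Clock Laser Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study theoretically freely expanding atoms driven on a narrow optical transition by one running wave. We show that a state-dependent potential gradient, decreasing as the inverse of the time of flight, compensates the Doppler effect and makes the driven single-atom dynamics exactly solvable. For a Bose-Einstein condensate, we prove from the Gross-Pitaevskii equation that the residual Doppler width decreases as the inverse of the expansion time. For a typical ytterbium condensate it is below 19~Hz after 20~ms, instead of 2.3~kHz. We then show that three pulses timed in geometric progression remove the Doppler effect entirely. For non-interacting atoms in any motional state, the fringes have unit contrast and no Doppler shift. For interacting atoms, they remain exactly independent of the center-of-mass motion. Their projection noise can lie two orders of magnitude below a limit that we derive for any single-beam spectrum of the same cloud taken without the gradient.
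\end{abstract}
\maketitle

\section{Introduction}

Ultranarrow optical transitions in two-electron atoms are used in the best frequency standards \cite{ludlow2015} and as probes of quantum gases. An optical photon carries a large momentum, so that the width of these lines is usually set by atomic motion. Tight confinement suppresses this broadening, and has allowed precise measurements of the collisional properties of ytterbium in optical lattices \cite{bouganne2017,franchi2017}. In a bulk Bose-Einstein condensate (BEC), the Doppler effect and the interactions both broaden the line and damp Rabi oscillations \cite{stenger1999,zambelli2000,bosch2018}. Dareau \emph{et al.} \cite{dareau2015} reduced the role of interactions by releasing a $^{174}$Yb condensate before probing it on the ${^1}S_0\rightarrow{^3}P_0$ clock transition. Their spectra follow the velocity distribution of the expanding cloud, with a half-width of about 2.5~kHz. They also located the resonance from single images, to within 1~kHz after correcting for the center-of-mass (c.o.m.) velocity.

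Several methods give narrower lines in free flight. Matter-wave lenses reduce the velocity spread \cite{ammann1997,kovachy2015}, but cannot remove it, and they leave the line sensitive to the c.o.m. velocity. Doppler-free methods combine photons traveling in different directions, as in Ramsey-Bord\'e interferometry \cite{borde1984} or three-photon excitation \cite{hong2005}. With three phase-locked lasers, Panelli \emph{et al.} \cite{panelli2026} recently obtained a 290~Hz line and a coherence time of 4.5~ms on the strontium clock transition.

Other work balances the Doppler shift against a level shift. This is the principle of the Zeeman slower \cite{phillips1982}, and of line narrowing by velocity-dependent or inhomogeneous light shifts \cite{cohen1978,yavuz2013}. State-dependent forces have also been used to close atom interferometers \cite{zimmermann2017,amit2019}. Closest to the present work, Shteynas \emph{et al.} \cite{shteynas2019} used an oscillating gradient to give a tunable Doppler shift to a radio-frequency transition. They noted that in time of flight a residual gradient can itself select velocities.

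In this article, we show that one beam on a one-photon transition is enough for Doppler-free spectroscopy in free flight, provided that it is accompanied by a gradient decreasing as $1/t$. In contrast to a lens, this cancels the Doppler effect exactly for non-interacting atoms, whatever their temperature. In contrast to Refs.~\cite{borde1984,hong2005,panelli2026}, it needs no second direction of propagation and no intermediate level. To our knowledge, this compensation law and the pulse sequence based on it have not been described before. The work is analytical, and all numerical values are evaluations of closed formulas.

Section~\ref{sec:model} introduces the model and its exact solution. Section~\ref{sec:bec} bounds the residual width and the line shape for an expanding condensate. Section~\ref{sec:echo} presents the Doppler-free sequence, its optimality and its systematic errors, and Section~\ref{sec:conclusion} summarizes the results. Three appendices contain the technical steps.

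\section{Model}
\label{sec:model}

\subsection{Probe laser and gradient}

We consider atoms of mass $m$, with a ground state $g$ and a metastable state $e$, released from a trap at $t=0$. The probe is a plane wave along $x$ with frequency $\omega_L$ and wave number $k_L$. Its complex Rabi frequency $\Omega(t)$ is arbitrary. An auxiliary field shifts the energy of $e$ by $\hbar G(t)x$. The experiment of Ref.~\cite{dareau2015} corresponds to $G=0$.

We work in the rotating frame and absorb the factor $e^{ik_Lx}$ in the wave function of the excited state. The Hamiltonian of one atom is then
\begin{align}
H={}&\frac{{\bf p}^2}{2m}+\hbar\left[D(t)-\delta_L\right]\Pi_e\nonumber\\
&+\frac{\hbar}{2}\left[\Omega(t)|e\rangle\langle g|+{\rm h.c.}\right],\label{eq:H}\\
D(t)={}&\frac{k_Lp_x}{m}+G(t)x.\label{eq:D}
\end{align}
Here $\Pi_e=|e\rangle\langle e|$ and $\delta_L=\omega_L-\omega_{eg}-\omega_r$, with $\omega_{eg}$ the Bohr frequency and $\omega_r=\hbar k_L^2/2m$ the recoil frequency. We also write $v_r=\hbar k_L/m$. For the clock line of $^{174}$Yb at $\lambda_L=578.4$~nm, $v_r=3.97$~mm/s and $\omega_r/2\pi=3.43$~kHz.

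In a condensate, the Gross-Pitaevskii (GP) equations add to Eq.~(\ref{eq:H}) a potential $U_i=\sum_jg_{ij}|\psi_j|^2$ for each state $i=g,e$. Inelastic collisions are described by ${\rm Im}\,g_{ij}\leq0$. We set these potentials aside in the next subsection and restore them afterwards.

\subsection{Compensation condition}
\label{sec:comp}

In the interaction picture with respect to ${\bf p}^2/2m$, the operator $x$ becomes $x+p_xt/m$. The commutator of the shifts at two times is therefore
\begin{align}
[D(t),D(t')]=\frac{i\hbar}{m}\left[k_L(G-G')+GG'(t'-t)\right],
\end{align}
with $G=G(t)$ and $G'=G(t')$. It vanishes for all $t,t'$ if and only if $G\equiv0$ or $t+k_L/G$ is a constant $t_0$. The first case is ordinary Doppler spectroscopy. The second is
\begin{align}\label{eq:G}
G(t)=-\frac{k_L}{s},\qquad s=t-t_0,
\end{align}
which we use at times $s>0$. It gives
\begin{align}\label{eq:Q}
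D(t)=-\frac{k_LQ}{s},\qquad Q=x-\frac{p_xs}{m}.
\end{align}
The operator $Q$ is the position of the atom extrapolated back to the time $t_0$. It is conserved by free motion and commutes with the rest of $H$. Hence it is conserved in the presence of the probe as well.

The dynamics thus separates into two-level problems labeled by the eigenvalue $Q$. Let $\mathcal P[d]$ be the excitation probability of a motionless atom driven by $\Omega(t)$ with a time-dependent detuning $d(t)$. For atoms initially in $g$, the excited fraction is exactly
\begin{align}\label{eq:exact}
P_e(\delta_L)=\int dQ\,\rho(Q)\,\mathcal P\!\left[\delta_L+\frac{k_LQ}{s}\right],
\end{align}
where $\rho$ is the distribution of $Q$ in the initial state. This holds for any pulse and any motional state, pure or mixed, and includes all effects of the recoil and of the force on $e$.

The velocity distribution has dropped out of Eq.~(\ref{eq:exact}). It is replaced by the spatial profile $\rho$ of the virtual source from which the atoms appear to come. We characterize the size of this source by
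\begin{align}
\eta=k_L\langle Q^2\rangle^{1/2},
\end{align}
which plays the role of a Lamb-Dicke parameter for untrapped atoms.

\section{Compensated spectra of expanding Bose-Einstein condensates}
\label{sec:bec}

\subsection{Spectrum without compensation}

We take as initial state the GP ground state of $N$ atoms in the trap $V_g=\sum_\alpha m\omega_\alpha^2x_\alpha^2/2$, with $\alpha=x,y,z$ and $g_{gg}>0$. We denote by $\mu$, $R_\alpha=\sqrt{2\mu/m\omega_\alpha^2}$ and $n_{\rm TF}=(\mu-V_g)_+/g_{gg}$ the Thomas-Fermi (TF) chemical potential, radii and density for this atom number. Here $(\cdot)_+$ is the positive part. The scaling factors of the expansion \cite{castin1996,kagan1996} are defined by
\begin{align}
\ddot b_\alpha=\frac{\omega_\alpha^2}{\mathcal Vb_\alpha},\qquad \mathcal V=b_xb_yb_z,
\end{align}
with $b_\alpha(0)=1$ and $\dot b_\alpha(0)=0$. We write $h_\alpha=\dot b_\alpha/b_\alpha\geq0$.

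In the TF approximation, the velocity along the probe is $h_xx$. For $G=0$, the Doppler profile has a half-width $\Delta=k_LR_x\dot b_x$ \cite{dareau2015} and an rms width $\Delta/\sqrt7$. These widths tend to constants, so a longer expansion does not improve the resolution. The choice $G=-k_Lh_x$ cancels the Doppler shift of this flow at every point. What remains is due to the quantum pressure, which the TF approximation neglects. We now bound it without making that approximation.

\subsection{Residual Doppler width}

We define the Doppler width at time $t$ as $\sigma_D=\langle D^2\rangle^{1/2}$, evaluated in the expanding condensate with $G=-k_Lh_x$. Parity gives $\langle D\rangle=0$. We introduce $\xi_\alpha=x_\alpha/b_\alpha$ and write the wave function as
\begin{align}
\psi=\frac{\chi(\boldsymbol\xi,t)}{\sqrt{\mathcal V}}\exp\left[\frac{i}{\hbar}\left(\sum_\alpha\frac{mh_\alpha x_\alpha^2}{2}-\int_0^t\frac{\mu\,dt'}{\mathcal V}\right)\right].
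\end{align}
The GP equation after release is equivalent to \cite{castin1996}
\begin{align}
i\hbar\partial_t\chi=-\sum_\alpha\frac{\hbar^2\partial_{\xi_\alpha}^2\chi}{2mb_\alpha^2}+\frac{V_g(\boldsymbol\xi)-\mu+g_{gg}|\chi|^2}{\mathcal V}\chi .
\end{align}
This has the Hamiltonian form $i\hbar\partial_t\chi=\delta E/\delta\chi^*$, with
\begin{align}
E&=\sum_\alpha\frac{K_\alpha}{b_\alpha^2}+\frac{W}{\mathcal V},\qquad K_\alpha=\frac{\hbar^2}{2m}\int|\partial_{\xi_\alpha}\chi|^2,\\
W&=\int\left[\frac{g_{gg}}{2}\left(|\chi|^2-n_{\rm TF}\right)^2+(V_g-\mu)_+|\chi|^2\right].
\end{align}
All the terms are non-negative, and $E$ changes only through its explicit time dependence. With $h_{\min}=\min_\alpha h_\alpha$, we find
\begin{align}
\frac{dE}{dt}=-\sum_\alpha h_\alpha\left(\frac{2K_\alpha}{b_\alpha^2}+\frac{W}{\mathcal V}\right)\leq-2h_{\min}E .
\end{align}
This argument adapts the pseudo-conformal law of the nonlinear Schr\"odinger equation \cite{ginibre1979} to the scaling frame. Integration gives
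\begin{align}\label{eq:Et}
E(t)\leq\frac{E(0)}{B(t)^2},\qquad B(t)=\exp\int_0^th_{\min}\,dt'.
\end{align}

The initial value $E(0)$ is the excess of the GP ground-state energy over its TF value. We define
\begin{align}
\zeta=\sum_\alpha\left(\frac{\hbar\omega_\alpha}{\mu}\right)^2,\qquad \Lambda=6+\ln\frac1\zeta .
\end{align}
Appendix~\ref{app:energy} shows that for $\zeta\leq0.064$,
\begin{align}\label{eq:E0}
\frac{E(0)}{N}\leq\frac{5\Lambda}{24}\,\frac{\hbar^2}{m}\sum_\alpha\frac1{R_\alpha^2}.
\end{align}

The operator $D=(k_L/m)(p_x-mh_xx)$ acts on $\chi$ as $-i(v_r/b_x)\partial_{\xi_x}$. Thus $\sigma_D^2=2k_L^2K_x/(Nmb_x^2)$, which is at most $2k_L^2E/Nm$. Combining Eqs.~(\ref{eq:Et}) and (\ref{eq:E0}), we obtain for all times
\begin{align}\label{eq:width}
\sigma_D(t)\leq\frac{v_r}{B(t)}\left(\frac{5\Lambda}{12}\sum_\alpha\frac1{R_\alpha^2}\right)^{1/2}.
\end{align}
The $b_\alpha$ are convex and grow at least linearly, so that $\ddot b_\alpha=O(t^{-4})$ and $h_\alpha=1/t+O(t^{-2})$. Consequently $B$ grows linearly, and the compensated width decreases as $1/t$ for any trap. In an isotropic trap, $B=b$ and the three $K_\alpha$ are equal, which improves the bound to
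\begin{align}\label{eq:iso}
\sigma_D(t)\leq\sqrt{\frac{5\Lambda}{12}}\;\frac{v_r}{R\,b(t)} .
\end{align}

This is close to the best possible value. If $Gx$ is replaced by any real function of position, one still has $[x,D]=iv_r$. The uncertainty relation then gives
\begin{align}\label{eq:lower}
\sigma_D\geq\frac{v_r}{2\sigma_x},
\end{align}
with $\sigma_x$ the rms size of the cloud. For a TF profile $\sigma_x=Rb/\sqrt7$, and the two bounds differ only by a factor $\sqrt{5\Lambda/21}$. The lower bound also applies to a cloud collimated by a lens.

As an example, we take the atom number $N=5.8\times10^4$ of Ref.~\cite{dareau2015} and an isotropic trap with the same geometric mean frequency, $\omega/2\pi=214$~Hz. With a scattering length of 105 Bohr radii, $\mu/h=4.13$~kHz, $R=3.24~\mu$m, $\zeta=8.0\times10^{-3}$ and $\Lambda=10.8$. The scaling equation gives $\dot b^2=2\omega^2(1-b^{-3})/3$ and $b^2\geq1+2\omega^2t^2/3$. At $t=20$~ms, the uncompensated rms width is 2.3~kHz, whereas Eq.~(\ref{eq:iso}) gives $\sigma_D/2\pi<19$~Hz. The lower bound (\ref{eq:lower}) is about 12~Hz.

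\subsection{Line shape for an arbitrary pulse}
\label{sec:line}

We now apply a pulse between the times $t_i$ and $t_f$. We use the gradient (\ref{eq:G}) with $t_0=t_i-1/h_x(t_i)$, so that $G=-k_Lh_x$ at the start of the pulse. The gradient acts only on $e$ and does not disturb the earlier expansion. From Eq.~(\ref{eq:Q}), $\langle Q\rangle=0$ and $\eta=\sigma_D(t_i)/h_x(t_i)$, which stays bounded as $t_i\to\infty$.

We show in Appendix~\ref{app:bounds} that the solution of the coupled GP equations obeys
\begin{align}\label{eq:line}
\left|P_e(\delta_L)-\mathcal P[\delta_L]\right|&\leq\frac{\eta^2}{4}\ln^2\frac{s_f}{s_i}+2\epsilon_{\rm int},\\
\epsilon_{\rm int}&=\frac{g_{\max}}{\hbar}\int_{t_i}^{t_f}n_{\max}(t)\,dt .
\end{align}
Here $s_{i,f}=t_{i,f}-t_0$, $g_{\max}=\max|g_{ij}|$, and $n_{\max}$ is the peak total density. The bound holds for all detunings and all pulse shapes and areas. The spectrum is therefore that of a motionless atom, up to a motional error which depends on the pulse duration only through the ratio $s_f/s_i$. Longer pulses, and hence narrower Fourier-limited lines, are obtained by starting later.

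In our example, Eq.~(\ref{eq:iso}) gives $\eta<2.4$. The virtual source thus has an rms size below $0.23~\mu$m, much less than the radius of the trapped cloud. Consider a square $\pi$ pulse of 3~ms, the duration used in Ref.~\cite{dareau2015}, starting at $t_i=20$~ms. The first term in Eq.~(\ref{eq:line}) is below $0.03$. We estimate the second from the TF density $n_{\max}\approx\mu/(g_{gg}b^3)$ and from $g_{\max}\approx1.3\,g_{gg}$ \cite{bouganne2017,franchi2017}, and find $2\epsilon_{\rm int}\approx0.015$. The pulse then transfers about 95\% of the cloud or more, on a Fourier-limited line of full width 0.27~kHz. Without the gradient, it would excite a fraction of order $\Omega/\Delta$, a few percent.

\section{Doppler-free measurement of the laser frequency}
\label{sec:echo}

\subsection{Motivation}
\label{sec:mot}

Without the gradient, the precision of a single-beam spectrum has a limit that no pulse sequence can overcome. Consider the full $N$-body problem, with any elastic interactions that depend on the relative positions and leave the internal states unchanged. Let $X$ and $V$ be the c.o.m. position and velocity along $x$, and $N_e$ the number of excited atoms. Summing Eq.~(\ref{eq:H}) over the atoms shows that, apart from its kinetic energy, the c.o.m. enters only through the term
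\begin{align}\label{eq:com}
\hbar N_e\left[k_LV+G(t)X\right].
\end{align}

For $G=0$, $V$ is conserved and the laser frequency appears only in the combination $\delta_L-k_LV$. In a harmonic trap at equilibrium, the c.o.m. state factorizes \cite{kohn1961}. The distribution $w(V)$ is Gaussian, with a variance of at least $\hbar\omega_x/2Nm$. The probability of counting $N_e$ excited atoms thus has the form
\begin{align}
p(N_e|\delta_L)=\int dV\,w(V)\,p_0(N_e|\delta_L-k_LV).
\end{align}
The count depends on $\delta_L$ only through the Gaussian variable $\delta_L-k_LV$, and cannot carry more Fisher information than this variable does. By the Cram\'er-Rao inequality, an unbiased single-shot estimate has a standard deviation
\begin{align}\label{eq:galileo}
\sigma_\delta\geq\sqrt{\frac{\omega_r\omega_x}{N}},
\end{align}
however long the interrogation lasts.

This limit is $2\pi\times2.8$~Hz for the trap of Ref.~\cite{dareau2015} and $2\pi\times3.6$~Hz in our example. A lens lowers it by changing $w(V)$, but any uncontrolled velocity still shifts the line by $k_LV$. Imaging can avoid the limit by measuring $V$ and correcting for it, as in Ref.~\cite{dareau2015}. We now show that the gradient removes the dependence on $V$ altogether.

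\subsection{Geometric echo}
\label{sec:geo}

A spin echo \cite{hahn1950} normally cancels a static inhomogeneous shift and the laser detuning together. In Eq.~(\ref{eq:exact}), however, the motional shift decreases as $1/s$ while $\delta_L$ is constant, so the two can be separated.

We apply short pulses of areas $\pi/2$, $\pi$ and $\pi/2$ at the times $s_1<s_2<s_3$, with phases $\varphi_1,\varphi_2,\varphi_3$. The gradient (\ref{eq:G}) is kept on throughout. One path of the interferometer is in $e$ during the first interval, and the other during the second. Their phase difference due to the free evolution is
\begin{align}
\Phi&=\int_{s_1}^{s_3}f(s)\left(\delta_L+\frac{k_LQ}{s}\right)ds\nonumber\\
&=\delta_L(s_1-2s_2+s_3)+k_LQ\ln\frac{s_1s_3}{s_2^2},
\end{align}
where $f=-1$ before the $\pi$ pulse and $f=+1$ after it. We choose the times in geometric progression,
\begin{align}
s_2=\sqrt{s_1s_3}.
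\end{align}
The phase is then independent of $Q$, and Eq.~(\ref{eq:exact}) becomes
\begin{align}\label{eq:fringe}
P_e=\frac{1-\cos(\delta_LT-\varphi)}{2},\qquad T=\left(\sqrt{s_3}-\sqrt{s_1}\right)^2,
\end{align}
with $\varphi=\varphi_1-2\varphi_2+\varphi_3$.

Equation~(\ref{eq:fringe}) is our main result. It holds for every motional state of non-interacting atoms. The contrast is unity, and for $\varphi=0$ the central fringe lies exactly at $\omega_{eg}+\omega_r$. The width (\ref{eq:lower}) no longer limits the resolution, although the probe is a single running wave. One can check the closure of the interferometer on classical trajectories. An atom excited at $s_1$ is displaced by $v_rs\ln(s/s_1)$ from its unperturbed path. If it returns to $g$ at $s_2$, its displacement at $s_3$ is $v_rs_3\ln(s_2/s_1)$. This equals the displacement $v_rs_3\ln(s_3/s_2)$ of the other path.

The insensitivity to the c.o.m. survives in the interacting $N$-body problem. With the gradient (\ref{eq:G}), the term (\ref{eq:com}) equals $-\hbar k_LN_eQ_{\rm cm}/s$, where $Q_{\rm cm}=X-Vs$ is conserved. Between pulses, this term commutes with the rest of the Hamiltonian. It produces the same factor $e^{i\theta N_e}$ in both intervals, with $\theta=k_LQ_{\rm cm}\ln(s_2/s_1)$. The $\pi$ pulse exchanges $N_e$ and $N-N_e$, so that the two factors combine into $e^{i\theta N}$. This has no effect on the populations. The whole distribution of the final count is therefore independent of the c.o.m. state.

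For independent atoms, the projection noise of one shot at mid-fringe is
\begin{align}\label{eq:sql}
\sigma_\delta=\frac{1}{T\sqrt N}.
\end{align}
With pulses at $s=20$, 40 and 80~ms, we have $T=20$~ms and $\sigma_\delta/2\pi=33$~mHz in our example. This is about one hundred times below the limit (\ref{eq:galileo}). As usual for Ramsey fringes, $\delta_L$ must first be known to within half a period, for instance from the line of Section~\ref{sec:line} or from a shorter echo.

No other pulse shape does better with this gradient, if the signal is to be insensitive to the motion. Take any $\Omega(t)$ acting between $s_1$ and $s_3$. A small change $\delta d(s)$ of the detuning changes $P_e$ by $\int\kappa\,\delta d\,ds$, where the sensitivity function obeys $|\kappa|\leq\sqrt{P_e(1-P_e)}$ (Appendix~\ref{app:bounds}). If the signal is stationary under a displacement of the source, then $\int\kappa\,ds/s=0$. It follows that
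\begin{align}
\left|\frac{\partial P_e}{\partial\delta_L}\right|&=\left|\int_{s_1}^{s_3}\kappa\left(1-\frac{s_2}{s}\right)ds\right|\nonumber\\
&\leq T\sqrt{P_e(1-P_e)},
\end{align}
since $\int_{s_1}^{s_3}|1-s_2/s|\,ds=T$. The projection noise of independent atoms is thus never smaller than Eq.~(\ref{eq:sql}).

\subsection{Pulses of finite duration}

The pulses act as instantaneous ones when $|\Omega|$ is large compared with $|\delta_L|$ and $\eta/s_1$. The gradient makes this easy to achieve, since $\eta/s_1$ is about $2\pi\times19$~Hz at most in our example. Slower pulses reduce the contrast, but they need not shift the resonance.

To see this, we use the logarithmic time $u=\ln(s/s_2)$. At $\delta_L=0$, an atom with given $Q$ sees a constant detuning $k_LQ$ and a Rabi frequency $s\Omega$. We choose three pulses for which $s|\Omega|$ is an even function of $u$. Let $\mathcal U_1$, $\mathcal U_2$ and $\mathcal U_3$ be the propagators before, during and after the central pulse, for zero laser phases. The Hamiltonian is a real symmetric matrix and is even in $u$, so that $\mathcal U_3=\mathcal U_1^{\sf T}$ and $\mathcal U_2=\mathcal U_2^{\sf T}$.

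We write $c_i=\langle i|\mathcal U_1|g\rangle$ and $c_{ij}=\langle i|\mathcal U_2|j\rangle$, and restore the phases with $\varphi_1=0$. The final amplitude in $g$ is
\begin{align}
c_g^2c_{gg}+c_e^2c_{ee}e^{-i\varphi_3}+c_gc_ec_{eg}\left[e^{-i\varphi_2}+e^{i(\varphi_2-\varphi_3)}\right].
\end{align}
The usual four-step phase cycle \cite{bodenhausen1977} isolates the second harmonic in $\varphi_2$ of the population $P_g$,
\begin{align}
\frac14\sum_{j=0}^3(-1)^jP_g\!\left(\varphi_2=\frac{j\pi}{2}\right)=2|c_gc_ec_{eg}|^2\cos\varphi_3 .
\end{align}
For $\varphi_3=\pi/2$, this error signal vanishes at $\delta_L=0$ for every $Q$. It therefore has no Doppler shift, whatever the durations and areas of the pulses and whatever the motional state.

\subsection{Systematic effects}
\label{sec:syst}

We first consider collisions, to first order in the couplings $g_{ij}$ and for short pulses. At zeroth order, the two paths carry displaced copies of the same freely evolving cloud, each with half of the density $n$. The copies coincide at the last pulse. The first-order phase is then given by the difference of the mean-field energies per atom on the two paths. The terms in $g_{ge}$ are equal and cancel, and the losses affect only the amplitudes. The central fringe moves to
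\begin{align}\label{eq:coll}
\delta_c=\frac{{\rm Re}\,g_{ee}-g_{gg}}{2\hbar T}\int_{s_1}^{s_3}f(s)\,\bar n(s)\,ds,
\end{align}
with $\bar n=N^{-1}\int n^2\,d^3r$.

This shift vanishes if $\bar n\propto1/s$, as for a one-dimensional ballistic expansion in the ground mode of a waveguide. In free space $\bar n\propto s^{-3}$, and for $s_3=4s_1$ we find $\delta_c=-9({\rm Re}\,g_{ee}-g_{gg})\bar n(s_1)/64\hbar$. With ${\rm Re}\,g_{ee}\approx1.2\,g_{gg}$ \cite{franchi2017}, this gives $\delta_c/2\pi\approx-6$~mHz in our example. Higher orders are not included in Eq.~(\ref{eq:coll}). The total effect of the mean field on $P_e$ is at most $2\epsilon_{\rm int}$, which we estimate as $0.06$ for this sequence.

We next consider the auxiliary field. Its gradient is $|G|/2\pi=1/(\lambda_Ls)$, or 86~Hz/$\mu$m at $s=20$~ms. On the ${^3}P_0$ line it would be produced by a light shift. On the magnetically sensitive ${^3}P_2$ line, where gradients are already used for spectral imaging \cite{shibata2014}, about 0.5~G/cm is sufficient. The position $x_0$ at which the shift vanishes need not be known precisely. Replacing $x$ by $x-x_0$ only translates $Q$, so any offset proportional to $G(t)$ cancels in the echo. A common acceleration $a$ of both states along $x$ adds the known shift $k_Las/2$, which a frequency chirp removes. Static level shifts, such as the quadratic Zeeman shift, are not canceled.

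A calibration error, $G=-(1+\varepsilon)k_L/s$, can be treated exactly for short pulses (Appendix~\ref{app:error}). It replaces $\delta_L$ in Eq.~(\ref{eq:fringe}) by
\begin{align}\label{eq:error}
\delta_L+\varepsilon k_Lv_x+2\varepsilon(1+\varepsilon)\omega_r\left[\frac{s_3-s_2}{T}\ln\frac{s_2}{s_1}-1\right],
\end{align}
to be averaged over the initial velocity $v_x$ in the fringe signal. The Doppler effect is thus reduced by the factor $|\varepsilon|$, which plays the role of the beam misalignment in three-photon excitation \cite{panelli2026}. In our example, good contrast requires $|\varepsilon|\lesssim10^{-3}$, and an accuracy equal to the projection noise requires $|\varepsilon|\lesssim10^{-5}$. The second term of Eq.~(\ref{eq:error}) produces fringes across the cloud, from which $\varepsilon$ can be measured.

The most demanding requirement is the linearity of the potential. A deviation $\delta V$ adds at most $\int\max|\delta V|\,dt/\hbar$ to $\epsilon_{\rm int}$, the maximum being taken over the region occupied by the atoms. Across the cloud radius, the intended potential imprints about $10^2$~rad during the pulse of Section~\ref{sec:line}, and a few $10^3$~rad during the echo. It should therefore be linear to about $10^{-3}$ and $10^{-4}$, respectively. Both fields must also cover the falling cloud, which for the echo calls for a fountain, levitation or microgravity.

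\section{Conclusion}
\label{sec:conclusion}

We have shown that the Doppler width of an expanding condensate need not limit its spectroscopy with a single beam. A gradient $G=-k_L/s$ turns the Doppler shift into a conserved operator divided by the time. For a single pulse, the GP equation then gives a width that decreases as $1/t$, and that in an isotropic trap is within a logarithmic factor of the uncertainty limit. With three pulses in geometric progression, the motion of non-interacting atoms drops out exactly. The c.o.m. motion, which had to be measured and corrected for in Ref.~\cite{dareau2015}, drops out for interacting atoms as well.

These results assume a plane-wave probe and a linear potential. Whether the quoted figures can be reached depends on the technical requirements of Section~\ref{sec:syst} and on the laser noise, which we have not modeled. Since switching off the gradient restores the full Doppler sensitivity, the same beam could serve both to measure the velocity distribution of a quantum gas and to locate the unshifted resonance.

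\appendix

\section{Energy of the trapped condensate}
\label{app:energy}

The ground state minimizes $E(0)=\sum_\alpha K_\alpha+W$ at fixed $N$, so any normalized trial function gives an upper bound. We set $q=1-\sum_\alpha\xi_\alpha^2/R_\alpha^2$ and $n_0=\mu/g_{gg}$. We take $\chi=C\sqrt{n_0}\,\phi(q)$, with
\begin{align}
\phi(q)=\begin{cases}\sqrt q,& q\geq\ell,\\ (q+\ell)/(2\sqrt\ell),& |q|\leq\ell,\\ 0,& q\leq-\ell,\end{cases}
\end{align}
and $\ell=\zeta^{1/3}\leq0.4$. For functions of $q$, the measure $n_0\,d^3\xi$ becomes $(15N/4)\sqrt{1-q}\,dq$. We use the inequality $\sqrt{1-q}\leq1-q/2$.

The difference $\phi^2-q_+$ equals $(\ell-|q|)^2/4\ell$ for $|q|\leq\ell$ and vanishes elsewhere. Normalization therefore gives $C^{-2}=1+\nu$, with $0\leq\nu\leq5\ell^2/8$.

The angular average of $|\nabla q|^2$ is $(4/3)(1-q)\sum_\alpha R_\alpha^{-2}$, and $(\hbar^2/m)\sum_\alpha R_\alpha^{-2}=\zeta\mu/2$. Since $C\leq1$,
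\begin{align}
\frac1N\sum_\alpha K_\alpha&\leq\frac{5\zeta\mu}{4}\int_{-\ell}^1(1-q)\left(1-\frac q2\right)\phi'^2\,dq\nonumber\\
&=\frac{5\zeta\mu}{16}\left(\ln\frac1\ell+\frac34+\frac{3\ell}{2}+\frac{\ell^2}{12}\right).
\end{align}

To bound $W$, we write $C^2\phi^2-q_+=C^2(\phi^2-q_+)-(1-C^2)q_+$. The two terms have opposite signs, so the square of this quantity is at most $(\phi^2-q_+)^2+\nu^2q_+^2$. The integrals needed are
\begin{align}
\frac12\int(\phi^2-q_+)^2dq=\frac{\ell^3}{80},\qquad\int_{-\ell}^0|q|\,\phi^2dq=\frac{\ell^3}{48},
\end{align}
and $(15/4)\int_0^1q^2\sqrt{1-q}\,dq=4/7$. They give
\begin{align}
\frac WN\leq\mu\left(\frac{\ell^3}{8}\sqrt{1+\ell}+\frac{25\ell^4}{224}\right).
\end{align}
Adding the two contributions and using $\ell^3=\zeta$, we obtain $E(0)/N\leq(5\zeta\mu/16)[\ln(1/\ell)+c(\ell)]$, where
\begin{align}
c(\ell)=\frac34+\frac{3\ell}{2}+\frac{\ell^2}{12}+\frac25\sqrt{1+\ell}+\frac{5\ell}{14}.
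\end{align}
This function increases with $\ell$ and $c(0.4)<2$, which proves Eq.~(\ref{eq:E0}). The coefficient of the logarithm agrees with the known asymptotic kinetic energy of a TF condensate \cite{dalfovo1996}.

\section{Bounds on the excited fraction}
\label{app:bounds}

For a two-level atom, $\mathcal P=(1+{\bf e}_z\cdot{\bf S})/2$, where ${\bf S}$ is the final Bloch vector. A change $\delta d$ of the detuning during $ds$ adds a rotation by the angle $\delta d\,ds$. The later evolution turns it into a rotation of ${\bf S}$ by the same angle, about some unit vector ${\bf e}$. Hence
\begin{align}
|\kappa|=\frac12|{\bf e}_z\cdot({\bf e}\times{\bf S})|\leq\frac12|{\bf S}\times{\bf e}_z|=\sqrt{\mathcal P(1-\mathcal P)}.
\end{align}
The right-hand side is concave in $\mathcal P$, so the inequality survives the average over $Q$. This is the bound used in Section~\ref{sec:geo}.

The second derivative of ${\bf S}$ with respect to $Q$ is twice a time-ordered double integral. Its integrand is $k_L^2/ss'$ times a product of rotations and of two generators of unit norm, acting on a unit vector. It follows that
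\begin{align}
\left|\frac{\partial^2\mathcal P}{\partial Q^2}\right|\leq\frac{k_L^2}{2}\ln^2\frac{s_f}{s_i}.
\end{align}
We expand Eq.~(\ref{eq:exact}) about $Q=0$. The linear term vanishes because $\langle Q\rangle=0$, and the Taylor remainder gives the first term of Eq.~(\ref{eq:line}).

Finally, let $\Psi=(\psi_g,\psi_e)$ solve the coupled GP equations. Let $\Psi_0$ evolve from the same state at $t_i$ with the unitary propagator $\mathcal U$ of Eq.~(\ref{eq:H}) alone. With $U={\rm diag}(U_g,U_e)$, we have
\begin{align}
\Psi(t_f)-\Psi_0(t_f)=-\frac i\hbar\int_{t_i}^{t_f}\mathcal U(t_f,t)\,U(t)\Psi(t)\,dt .
\end{align}
Since $|U_i|\leq g_{\max}n_{\max}$ and $\|\Psi\|\leq\sqrt N$, the norm of this difference is at most $\sqrt N\epsilon_{\rm int}$. The excited fractions $\|\Pi_e\Psi\|^2/N$ and $\|\Pi_e\Psi_0\|^2/N$ then differ by at most $2\epsilon_{\rm int}$. This completes the proof of Eq.~(\ref{eq:line}). An additional potential $\delta V$ is treated in the same way.

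\section{Calibration error of the gradient}
\label{app:error}

For $G=-(1+\varepsilon)k_L/s$, the shift in the interaction picture is
\begin{align}
D(s)=-(1+\varepsilon)\frac{k_LQ}{s}-\varepsilon\frac{k_Lp_x}{m}.
\end{align}
Using $[Q,p_x]=i\hbar$, we find $[D(s),D(s')]=2i\gamma(1/s-1/s')$, with $\gamma=\varepsilon(1+\varepsilon)\omega_r$. This commutator is a number, so the Magnus series stops at second order. The motional propagator in $e$ over the interval $j=1,2$, from $s_j$ to $s_{j+1}$, is
\begin{align}
\mathcal M_j&=\exp\left(-i\int_{s_j}^{s_{j+1}}D\,ds-i\gamma M_j\right),\\
M_j&=2(s_{j+1}-s_j)-(s_j+s_{j+1})L,
\end{align}
where $L=\ln(s_2/s_1)=\ln(s_3/s_2)$.

The interference term of the echo is $e^{i\delta_LT}\langle\mathcal M_1^\dagger\mathcal M_2\rangle$. The integral of $D$ over the second interval exceeds that over the first by $-\varepsilon k_Lp_xT/m$. The commutator of the first integral with the second is $2i\gamma LT$, and $M_2-M_1=2T-(s_3-s_1)L$. The Baker-Campbell-Hausdorff formula gives
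\begin{align}
\mathcal M_1^\dagger\mathcal M_2=\exp\left\{i\varepsilon\frac{k_Lp_xT}{m}+2i\gamma\left[(s_3-s_2)L-T\right]\right\},
\end{align}
which is Eq.~(\ref{eq:error}). For $\varepsilon=-1$, that is without gradient, we recover the usual detuning $\delta_L-k_Lv_x$.

\end{document}
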